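\documentclass[a4paper,twoside]{amsart}
\usepackage[hmargin={25mm,25mm},vmargin={25mm,25mm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Sums of products of two projections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komisarski and Paszkiewicz proved that the number $n(c)$ of products of two orthogonal projections needed to write every Hermitian operator of norm at most $c$ on an infinite-dimensional Hilbert space as their sum satisfies $8c+\frac83\leq n(c)\leq 8c+10$. We give a short proof of this estimate and of the three theorems of their paper, with the same constants, for real and complex spaces of any infinite dimension. The necessary conditions are read off from the spectrum of $PQ+QP$. The representation is obtained from one $2\times2$ identity and a geometric series.
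\end{abstract}

\maketitle

\section{Introduction}

Every bounded operator on an infinite-dimensional Hilbert space $H$ can be assembled from a few operators of a very special kind. Classical results of this type, for idempotents, square-zero operators and orthogonal projections, are due to Stampfli \cite{Stampfli}, Fillmore \cite{Fillmore}, and Pearcy and Topping \cite{PT}. The subject is surveyed by Marcoux \cite{Marcoux}.

Bikchentaev \cite{Bik} proved that every $x\in B(H)$ has the form $\sum_{i=1}^nQ_iP_i$ with orthogonal projections $P_i$, $Q_i$, and Marcoux \cite{Marcoux} asked how many terms are needed when $\|x\|\leq c$. For Hermitian $x$, a preprint of Bikchentaev and Paszkiewicz (reported in \cite{KP}) gave about $120c$ terms. Komisarski and Paszkiewicz \cite{KP} then showed that the right number lies between $8c+\frac83$ and $8c+10$. They derived this from necessary conditions and sufficient conditions stated as operator inequalities. We know of no other proof of these results, and our purpose is to give a simpler one.

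The proof in \cite{KP} starts from a description of all diagonals of products of two rank-one $2\times2$ projections, together with a Borel choice of the projections. The necessary conditions are reduced to this description by two-dimensional compressions. The longest part is the construction of a representation with $n=2m$ terms. There $x$ is cut at a spectral threshold, $4m$ commuting projections with matching dimensions are chosen, and each of $m$ summands is assembled from two blocks of different types, each with its own inequalities to verify.

We use a single block, which depends \emph{affinely} on a positive contraction $s$. The requirement that the summands add up to $x$ then becomes one linear equation for $s$. A geometric series solves it, and the assumed bounds on $x$ give $0\leq s\leq\one$ at once. No spectral threshold, case distinction or Borel choice enters the construction. The necessary conditions need no two-dimensional reduction either: they follow from a symmetry of the spectrum of $P+Q-\one$.

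Several ingredients are not new. From \cite{KP} we keep the constants, the splitting of $H$ into $m$ subspaces reducing $x$, the cancellation of off-diagonal entries by adding a reflected product, and, in Theorem \ref{thm2}, the idea of singling out the summand with the lowest real part. Lemma \ref{anti} is known. It follows from the description of the spectrum of $PQ+QP$ in \cite{DDW} and \cite[Section 6]{BS}, and we prove it by the anticommutation identities used by Avron, Seiler and Simon \cite{ASS}. The same spectral symmetry is applied to linear combinations of projections in \cite{Rab}. Inverting the identity minus a positive map of small norm is a familiar device for sums of commutators; see Pop \cite{Pop}.

\section{Main results}

All statements in this section are those of \cite{KP}. Throughout, $H$ is a nonzero real or complex Hilbert space, and projections are orthogonal. For a positive integer $n$ we write $\mathcal S_n(H)$ for the set of \emph{self-adjoint} operators of the form $\sum_{i=1}^nQ_iP_i$, where $P_i,Q_i\in B(H)$ are projections. We begin with the necessary conditions.

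\begin{theorem}\label{thm1}
Every $x\in\mathcal S_n(H)$ satisfies $-\frac n8\cdot\one\leq x\leq n\cdot\one$.
\end{theorem}

\begin{proposition}\label{sharp}
The upper bound in Theorem \ref{thm1} is optimal. So is the lower bound, provided that $n$ is even and $\dim H\geq2$.
\end{proposition}

Although the spectrum of $x$ may reach $-\frac n8$, it cannot lie entirely near that point.

\begin{theorem}\label{thm2}
If $x\in\mathcal S_n(H)$ and $x\leq r\cdot\one$ for a real number $r$, then $r\geq-\frac{(n-2)^2}{8n}$.
\end{theorem}

In infinite dimensions, slightly stronger inequalities guarantee a representation.

\begin{theorem}\label{thm3}
Suppose that $H$ is infinite-dimensional and that $n\geq4$ is even. Then $\mathcal S_n(H)$ contains every self-adjoint $x\in B(H)$ with
$$-\frac{(n-4)^2}{8n}\cdot\one\leq x\leq(n-2)\cdot\one.$$
\end{theorem}

The last two theorems yield the estimate in Marcoux's problem.

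\begin{corollary}\label{cor}
Let $H$ be infinite-dimensional and $c>0$. The least $n=n(c)$ for which $\mathcal S_n(H)$ contains all self-adjoint operators of norm at most $c$ satisfies
$$2+4c+4\sqrt{c^2+c}\leq n(c)\leq2\left\lceil2+2c+2\sqrt{c^2+2c}\right\rceil.$$
Moreover $8c+\frac83\leq n(c)\leq8c+10$, so that $n(c)/c\to8$ as $c\to\infty$.
\end{corollary}

\section{Proofs}

We use only the spectral theorem and the functional calculus for a single self-adjoint operator, which are valid over both fields.

\begin{lemma}\label{anti}
Let $P,Q$ be projections and $h=PQ+QP$. Then $-\frac14\cdot\one\leq h\leq2\cdot\one$. Every negative point of $\sigma(h)$ equals $t^2-t$ for some $t\in(0,1)$ such that $t^2+t\in\sigma(h)$.
\end{lemma}

\begin{proof}
Put $T=P+Q-\one$ and $D=P-Q$. Multiplying out gives
$$h=T^2+T,\qquad TD=-DT,\qquad D^2=\one-T^2.$$
Since $-\one\leq T\leq\one$, the first identity gives the bounds on $h$. It also shows that a negative point of $\sigma(h)$ is $t^2-t$, where $0<t<1$ and $-t\in\sigma(T)$. Take unit vectors $e_k$ with $(T+t)e_k\to0$. Then
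$$(T-t)De_k=-D(T+t)e_k\to0,\qquad \|De_k\|^2=1-\|Te_k\|^2\to1-t^2>0.$$
Hence $t\in\sigma(T)$, and $t^2+t\in\sigma(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $x=x^*=\sum_{i=1}^nQ_iP_i$, then
\begin{equation}\label{real}
2x=x+x^*=\sum_{i=1}^nh_i,\qquad\text{where }h_i=P_iQ_i+Q_iP_i.
\end{equation}
Add the bounds of Lemma \ref{anti}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Clearly $n\cdot\one\in\mathcal S_n(H)$. Let $P,Q$ project onto two lines at the angle $\pi/3$. On the plane which they span, $PQ+QP$ has the matrix
$\frac14\left(\begin{smallmatrix}2&\sqrt3\\\sqrt3&0\end{smallmatrix}\right)$, with eigenvalues $\frac34$ and $-\frac14$. So for even $n$ the operator $\frac n2(PQ+QP)\in\mathcal S_n(H)$ has the eigenvalue $-\frac n8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
With $h_i$ as in \eqref{real}, let $\mu$ be the least point of $\bigcup_i\sigma(h_i)$, say $\mu\in\sigma(h_1)$. If $\mu\geq0$, then $x\geq0$ and $r\geq0$. Otherwise Lemma \ref{anti} gives $\mu=t^2-t$ with $t^2+t\in\sigma(h_1)$. As $h_1=2x-\sum_{i\geq2}h_i\leq(2r-(n-1)\mu)\cdot\one$, we get
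\[
2r\geq t^2+t+(n-1)(t^2-t)=nt^2-(n-2)t\geq-\frac{(n-2)^2}{4n}.\qedhere
\]
\end{proof}

The next lemma provides the block used for Theorem \ref{thm3}. It joins $\operatorname{diag}(2,0)$ to $\operatorname{diag}(\tau^2-\tau,\tau^2+\tau)$ by a straight segment.

\begin{lemma}\label{block}
Let $0\leq\tau<1$, $a=\tau^2-\tau$ and $b=\tau^2+\tau$. If $s$ is a self-adjoint operator on a Hilbert space $K$ and $0\leq s\leq\one$, then
$$\bigl(2\cdot\one-(2-a)s\bigr)\oplus bs\in\mathcal S_2(K\oplus K).$$
\end{lemma}

\begin{proof}
For $t\in[0,1]$ put $p=1-t+\tau^2t$ and $d=1-t-\tau t$. Then $p\leq1$ and $p-d^2=t(1-t)(1+\tau)^2\geq0$. Thus
$$\alpha-\beta=\arccos\sqrt p,\qquad\alpha+\beta=\arccos\bigl(d/\sqrt p\,\bigr)$$
define continuous real functions $\alpha,\beta$ of $t\in[0,1]$. (If $\tau>0$, then $p>0$; if $\tau=0$, read $d/\sqrt p$ as $\sqrt{1-t}$.) Let $R_\theta$ be the matrix of the projection of $\mathbb R^2$ onto the line through $(\cos\theta,\sin\theta)$. We have
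$$R_\beta R_\alpha=\cos(\alpha-\beta)
\begin{pmatrix}\cos\beta\cos\alpha&\cos\beta\sin\alpha\\ \sin\beta\cos\alpha&\sin\beta\sin\alpha\end{pmatrix}.$$
Changing the signs of both angles changes only the signs of the off-diagonal entries. Since $2\cos\beta\cos\alpha$ and $2\sin\beta\sin\alpha$ are $\cos(\alpha-\beta)\pm\cos(\alpha+\beta)$, it follows that
$$R_\beta R_\alpha+R_{-\beta}R_{-\alpha}=\begin{pmatrix}p+d&0\\0&p-d\end{pmatrix}=\begin{pmatrix}2-(2-a)t&0\\0&bt\end{pmatrix}.$$
Now substitute $s$ for $t$ in every entry. The continuous functional calculus is a $*$-homomorphism, so the four matrices $R_{\pm\alpha}$, $R_{\pm\beta}$ become projections on $K\oplus K$ and the identity is preserved.
\end{proof}

We also need a standard fact, used without proof in \cite{KP}.

\begin{lemma}\label{split}
Let $H$ be infinite-dimensional, $x=x^*\in B(H)$ and $m\geq2$. There are projections $E_1,\dots,E_m$ of rank $\dim H$ which commute with $x$ and have sum $\one$.
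\end{lemma}

\begin{proof}
The space $H$ is the orthogonal sum of an infinite family of nonzero separable subspaces reducing $x$. Indeed, if $\sigma(x)$ is finite, use an orthonormal basis of eigenvectors. Otherwise split $H$ into infinitely many nonzero spectral subspaces, and each of them into cyclic subspaces. Such a family has cardinality $\dim H$. Divide it into $m$ subfamilies of that same cardinality, and let $E_i$ project onto the closed span of the $i$-th one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $n=2m$, and take $a,b$ as in Lemma \ref{block} with $\tau=\frac{m-2}{2m}$. Then
$$(m-1)a+b=m\tau^2-(m-2)\tau=-\frac{(n-4)^2}{8n}.$$
Put $\gamma=(m-1)(2-a)$ and $w=2(m-1)\cdot\one-x$. We have $0\leq b<1<\gamma$, and the assumption on $x$ says precisely that
\begin{equation}\label{w}
0\leq w\leq(\gamma-b)\cdot\one.
\end{equation}

Take $E_1,\dots,E_m$ from Lemma \ref{split}. As $E_i$ and $\one-E_i$ have the same rank, there are partial isometries $V_i$ with $V_i^*V_i=\one-E_i$ and $V_iV_i^*=E_i$. The linear map $\Phi(z)=\sum_{i=1}^mV_izV_i^*$ on $B(H)$ is bounded and positive, it fixes $\one$, and its values commute with every $E_i$. By \eqref{w}, $0\leq\Phi^k(w)\leq(\gamma-b)\cdot\one$ for all $k\geq0$. Therefore the series
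$$s=\frac1\gamma\sum_{k=0}^\infty\Bigl(\frac b\gamma\Bigr)^k\Phi^k(w)$$
converges in norm, its sum commutes with every $E_i$, and
$$0\leq s\leq\one,\qquad\gamma s-b\Phi(s)=w.$$
Define
$$y_i=\bigl(2\cdot\one-(2-a)s\bigr)(\one-E_i)+bV_isV_i^*\qquad(i=1,\dots,m).$$
Let $K_i=(\one-E_i)H$ and $s_i=s|_{K_i}$. The unitary $(e,f)\mapsto e+V_if$ from $K_i\oplus K_i$ onto $H$ identifies $y_i$ with $(2\cdot\one-(2-a)s_i)\oplus bs_i$. Hence $y_i\in\mathcal S_2(H)$ by Lemma \ref{block}. Finally, $\sum_i(\one-E_i)=(m-1)\cdot\one$, so
\[
\sum_{i=1}^my_i=2(m-1)\cdot\one-\gamma s+b\Phi(s)=2(m-1)\cdot\one-w=x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The larger root of the equation $(m-2)^2=4cm$ is $2+2c+2\sqrt{c^2+2c}$, which is less than $4c+4$. Let $m$ be its ceiling and $n=2m$. Then $4\leq n\leq8c+10$, $c\leq n-2$ and $c\leq\frac{(n-4)^2}{8n}$. Theorem \ref{thm3} gives $n(c)\leq n$, which proves both upper bounds.

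Now let $n=n(c)$, so that $-c\cdot\one\in\mathcal S_n(H)$. By Theorem \ref{thm2},
\begin{equation}\label{low}
8c\leq\frac{(n-2)^2}{n}=n-4+\frac4n.
\end{equation}
This excludes $n=2$. Also $n\neq1$, because $QP=-c\cdot\one$ would give $-cP=PQP\geq0$ and thus $P=0$, which is absurd. Hence $n\geq3$, and \eqref{low} yields $n\geq8c+\frac83$. The roots $2+4c\pm4\sqrt{c^2+c}$ of $(n-2)^2=8cn$ have product $4$, so the smaller one is below $2$. By \eqref{low}, $n$ is at least the larger one.
\end{proof}

\section{Final remarks}

Komisarski and Paszkiewicz expected their results to extend to properly infinite von Neumann algebras. The proof above gives this for every $\sigma$-finite properly infinite algebra $M$. Theorems \ref{thm1} and \ref{thm2} apply as they stand. For Theorem \ref{thm3}, replace Lemma \ref{split} by the following theorem of Kadison \cite{Kadison}: if $N$ is a $\sigma$-finite von Neumann algebra, then every normal element of $M_m(N)$ is conjugate to a diagonal matrix by a unitary of $M_m(N)$. Since $M\cong M_m(M)$, for $x=x^*\in M$ this yields projections $E_i\in M$ with sum $\one$ which commute with $x$ and are each equivalent to $\one$. Then $E_i\sim\one-E_i$, so the $V_i$ can be chosen in $M$, and $s\in M$. Each projection that we construct is a sum of terms $f(s)(\one-E_i)$, $V_if(s)$, $f(s)V_i^*$ and $V_if(s)V_i^*$ with continuous functions $f$, so it also belongs to $M$. Thus Theorem \ref{thm3} and Corollary \ref{cor} hold in $M$ with the same constants.

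We have not narrowed the gap between the constants in Theorems \ref{thm2} and \ref{thm3}, and the argument does not determine the exact value of $n(c)$.

\begin{thebibliography}{99}

\bibitem{ASS} J. Avron, R. Seiler, B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. 120 (1994), no. 1, 220--237.

\bibitem{Bik} A. M. Bikchentaev, \emph{On the representation of linear operators in a Hilbert space as finite sums of products of projections}, Dokl. Akad. Nauk 393 (2003), no. 4, 444--447 (Russian).

\bibitem{BS} A. B\"ottcher, I. Spitkovsky, \emph{Robert Sheckley's Answerer for two orthogonal projections}, arXiv:1711.11024.

\bibitem{DDW} Y.-N. Dou, H.-K. Du, Y.-Q. Wang, \emph{Spectra of anticommutator for two orthogonal projections}, arXiv:1705.05866.

\bibitem{Fillmore} P. A. Fillmore, \emph{Sums of operators with square zero}, Acta Sci. Math. (Szeged) 28 (1967), 285--288.

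\bibitem{Kadison} R. V. Kadison, \emph{Diagonalizing matrices}, Amer. J. Math. 106 (1984), 1451--1468.

\bibitem{KP} A. Komisarski, A. Paszkiewicz, \emph{Sums of compositions of pairs of projections}, J. Operator Theory 74 (2015), no. 2, 307--317; arXiv:1406.3522.

\bibitem{Marcoux} L. W. Marcoux, \emph{Projections, commutators and Lie ideals in $C^*$-algebras}, Math. Proc. R. Ir. Acad. 110A (2010), no. 1, 31--55.

\bibitem{PT} C. Pearcy, D. Topping, \emph{Sums of small numbers of idempotents}, Michigan Math. J. 14 (1967), 453--465.

\bibitem{Pop} C. Pop, \emph{Finite sums of commutators}, Proc. Amer. Math. Soc. 130 (2002), 3039--3041.

\bibitem{Rab} V. Rabanovich, \emph{Every bounded self-adjoint operator is a real linear combination of $4$ orthoprojections}, arXiv:1608.04445.

\bibitem{Stampfli} J. G. Stampfli, \emph{Sums of projections}, Duke Math. J. 31 (1964), 455--461.

\end{thebibliography}
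\end{document}
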